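\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Variance and optimal large deviations \\ for the eigenvalues of the Brenier map}
\author{Claude}
\date{Autonomous unpublished manuscript}
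\maketitle

\begin{abstract}
Let $\nabla \Phi$ be the Brenier map between two arbitrary log-concave measures on $\RR^n$.
We show that the logarithm of each eigenvalue of $D^2 \Phi$ has variance at most $7/2$.
The previous bound, due to Klartag and Kolesnikov, was $4$, and no bound below $\pi^2/3$ is possible.
We also find the optimal dimension-free bound for the joint Laplace transform of these logarithms,
by means of a transport-entropy inequality for the law of $D^2 \Phi$.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Let $\mu$ and $\nu$ be probability measures on $\RR^n$ with log-concave densities $\rho_\mu$ and $\rho_\nu$.
We call $(\mu, \nu)$ a \emph{log-concave pair}. By the theorem of Brenier \cite{brenier} and McCann \cite{mccann1},
there is a convex function $\Phi$ with $(\nabla \Phi)_* \mu = \nu$, and $\nabla \Phi$ is unique up to a $\mu$-null set.
We make no smoothness assumption, and $D^2 \Phi$ stands for the Alexandrov Hessian.
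McCann \cite{mccann2} proved that
\begin{equation}
\rho_\mu(x) = \rho_\nu(\nabla \Phi(x)) \det D^2 \Phi(x) \qquad \text{for $\mu$-almost every $x$},
\label{eq_MA}
\end{equation}
so $D^2 \Phi$ is positive-definite $\mu$-almost everywhere. Write $\lambda_1(A) \leq \ldots \leq \lambda_n(A)$
for the eigenvalues of a positive-definite matrix $A$. Let $X$ be a random vector with law $\mu$, and set
$$ \Lambda_i = \log \lambda_i \left( D^2 \Phi(X) \right) \qquad \qquad (i=1,\ldots,n). $$

Klartag and Kolesnikov \cite{KK} proved that $\Var[\Lambda_i] \leq 4$, provided that $\Phi$ is $C^2$-smooth in the
interior of the support of $\mu$. Building on \cite{K_moment, kol_hess}, they deduced this from a Poincar\'e
inequality with constant $4$ for the vector $\Lambda = (\Lambda_1,\ldots,\Lambda_n)$. We are not aware of any later
improvement. The Poincar\'e constant cannot be lowered, and even for unit vectors $s$ the bound
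$\Var[s \cdot \Lambda] \leq 4$ is optimal (Remark \ref{rem_four}). A single eigenvalue is nevertheless
more concentrated.

\begin{theorem} For any log-concave pair in $\RR^n$ and any $i=1,\ldots,n$,
$$ \Var[\Lambda_i] \leq \frac{7}{2}. $$
The same bound holds for the variances of $\log \Tr D^2 \Phi(X)$ and of $\log (D^2 \Phi(X) v \cdot v)$, where $0 \neq v \in \RR^n$.
\label{thm1}
\end{theorem}

For every $n$ and $i$, the best constant in the bound for $\Var[\Lambda_i]$ is at least $\pi^2/3 = 3.289\ldots$, and it equals
$\pi^2/3$ when $n = 1$ (Proposition \ref{prop_1d}). We have not determined it for $n \geq 2$.
For the joint exponential moments of the eigenvalues, on the other hand, we obtain the optimal dimension-free bound.
For $0 < \alpha < 1$ let
$$ \kl(p, \alpha) = p \log \frac{p}{\alpha} + (1-p) \log \frac{1-p}{1-\alpha} \qquad \qquad (0 \leq p \leq 1), $$
and let $\kl(p, \alpha) = +\infty$ for $p \notin [0,1]$. For a vector $s = (s_1,\ldots,s_k)$ of any length, define
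$$ \cL(s) = \inf_{0 < \alpha < 1} \, \sum_{i=1}^k \kl(\alpha + s_i, \alpha). $$

\begin{theorem} For any log-concave pair in $\RR^n$ and any $s \in \RR^n$,
$$ \log \EE \exp \left( s \cdot (\Lambda - \EE \Lambda) \right) \leq \cL(s). $$
\label{thm2}
\end{theorem}

Since $\kl(1/2 + t, 1/2) = 2 t^2 + O(t^4)$, the bound $\Var[s \cdot \Lambda] \leq 4 |s|^2$ is the second-order
term of Theorem \ref{thm2}. A Poincar\'e inequality by itself controls the Laplace transform only in a Euclidean ball of
constant radius, whereas $\cL$ is finite throughout the cube $[-1/2, 1/2]^n$. More generally, $\cL(s)$ is finite
when the set $\{ 0, s_1,\ldots, s_n \}$ has diameter less than one, and it is infinite when the diameter exceeds one.
In the whole of the former range the bound is asymptotically attained:

\begin{theorem} Let $s \in \RR^k$ be such that $\{ 0, s_1,\ldots,s_k \}$ has diameter less than one. Let
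$s^{(m)} \in \RR^{km+1}$ consist of a zero, followed by $m$ copies of $s_1$, then $m$ copies of $s_2$, and so on.
Then $\cL(s^{(m)}) = m \cL(s)$, and
$$ \lim_{m \rightarrow \infty} \frac{1}{m} \sup \, \log \EE \exp \left( s^{(m)} \cdot (\Lambda - \EE \Lambda) \right) = \cL(s), $$
where the supremum runs over all log-concave pairs in $\RR^{km+1}$.
\label{thm3}
\end{theorem}

For the average of $k$ of the variables $\Lambda_i$, the concentration inequality in \cite[Corollary 1.3]{KK} gives a tail bound
whose exponent is a constant multiple of $\sqrt{k} \, t$. The correct exponent is linear in $k$. Throughout the paper,
$$ \psi(a) = a - 1 - \log a \qquad \qquad (a > 0). $$

\begin{corollary} Let $J \subseteq \{1,\ldots,n\}$ have $k \geq 1$ elements, and let $Y = \frac{1}{k} \sum_{i \in J} (\Lambda_i - \EE \Lambda_i)$.
Then for any $t > 0$,
$$ \max \left \{ \PP(Y \geq t), \, \PP(Y \leq -t) \right \} \leq e^{-k c(t)}, \qquad \text{where} \qquad c(t) = \psi \left( \frac{t}{e^t - 1} \right). $$
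There is no $t > 0$ for which this remains true, for all $n$, $J$ and all log-concave pairs, with a larger number in place of $c(t)$.
\label{cor1}
\end{corollary}

Here $c(t) \sim t^2/8$ as $t \rightarrow 0$, and $c(t) = t - \log t - 1 + o(1)$ as $t \rightarrow \infty$.
Theorem \ref{thm2} comes from an inequality for the entire Hessian. Let $M_n^+(\RR)$ be the space of symmetric, positive-definite
$n \times n$ matrices. For $A, B \in M_n^+(\RR)$ and $0 < \alpha < 1$ set
$$ \Delta_\alpha(A,B) = \log \det \left( (1-\alpha) A + \alpha B \right) - (1-\alpha) \log \det A - \alpha \log \det B. $$
Up to normalization, this is the log-determinant $\alpha$-divergence of \cite{CM}.

\begin{theorem} Let $(\mu, \nu)$ be a log-concave pair, let $\theta$ be the law of $D^2 \Phi(X)$, and let $0 < \alpha < 1$.
For any probability measure $\theta'$ on $M_n^+(\RR)$ there are random matrices $A$ and $B$, with laws $\theta$ and $\theta'$, such that
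$$ \EE \, \Delta_\alpha(A,B) \leq \Ent(\theta' | \theta), $$
where $\Ent(\theta' | \theta)$ is the relative entropy.
\label{thm4}
\end{theorem}

Near the diagonal, $8 \Delta_{1/2}$ agrees to second order with the square of the standard Riemannian distance on $M_n^+(\RR)$.
Thus Theorem \ref{thm4} is a nonlinear version of the Poincar\'e inequality \cite[Theorem 5.1]{KK}.

\medskip The proof in \cite{KK} applies Bochner's formula to the metric $D^2 \Phi$. We use instead a second
Brenier map $\nabla \Psi$, from a reweighting of $\mu$ to a reweighting of $\nu$. The log-concavity of $\nu$ allows us to
compare $D^2 \Psi$ with $D^2 \Phi$ at the starting point, and the log-concavity of $\mu$ allows us to compare it
with $D^2 \Phi$ at the endpoint. Both comparisons involve $\psi$, which penalizes expansion more than contraction.
This asymmetry is invisible to a quadratic argument, and it accounts for the gain in Theorem \ref{thm1}.

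\medskip Several of the tools have a history. The map $(\nabla \Phi)^{-1} \circ \nabla \Psi$ is optimal for the Bregman cost
of $\Phi$; see \cite{AC, cordero2, KRW} for this cost, and \cite[Chapter 9]{AGS} for the related generalized geodesics.
Lemma \ref{lem_ent} is Cordero-Erausquin's transport argument \cite{cordero1, cordero2} with its remainder term retained.
Kolesnikov \cite{kol_sob} used such remainders, for two Brenier maps, to prove Sobolev estimates.
The infinitesimal counterpart of our two comparisons is the pair of Bochner identities studied by Han and Zhu \cite{HZ}.

\medskip Section \ref{sec_pos} collects three matrix inequalities. Sections \ref{sec_aux} and \ref{sec_smooth} treat
smooth, positive densities, and Section \ref{sec_reg} passes to arbitrary log-concave pairs.
The upper bounds stated above are deduced in Section \ref{sec_cor}, and the lower bounds are proved in Section \ref{sec_ex}.

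\section{Positive-definite matrices}
\label{sec_pos}

For $A, B \in M_n^+(\RR)$ the matrix $A^{-1} B$ has positive eigenvalues $\sigma_1,\ldots,\sigma_n$. Define
$$ \cD(B | A) = \Tr(A^{-1} B) - n - \log \det (A^{-1} B) = \sum_{j=1}^n \psi(\sigma_j) \geq 0. $$
For fixed $A$, if $\cD(B_N | A) \rightarrow 0$ then $B_N \rightarrow A$.

\begin{lemma} For any $A, B, K \in M_n^+(\RR)$ and $0 < \alpha < 1$,
$$ \Delta_\alpha(A,B) \leq \alpha \cD(K | A) + (1-\alpha) \cD(K | B). $$
\label{lem_mid}
\end{lemma}

\begin{proof} Define $M$ by $M^{-1} = \alpha A^{-1} + (1-\alpha) B^{-1} = A^{-1} \left( (1-\alpha) A + \alpha B \right) B^{-1}$.
The right-hand side of the inequality equals $\cD(K | M) + \Delta_\alpha(A,B)$.
\end{proof}

The function $\varphi_\alpha(t) = \log(1 - \alpha + \alpha e^t) - \alpha t$ is the logarithmic Laplace transform of a centered
Bernoulli variable. It is convex, and its Legendre transform is $s \mapsto \kl(\alpha + s, \alpha)$.

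\begin{lemma} For any $A, B \in M_n^+(\RR)$, $s \in \RR^n$ and $0 < \alpha < 1$,
$$ \sum_{i=1}^n s_i \log \frac{\lambda_i(B)}{\lambda_i(A)} \leq \Delta_\alpha(A,B) + \sum_{i=1}^n \kl(\alpha + s_i, \alpha). $$
\label{lem_fiedler}
\end{lemma}

\begin{proof} Fiedler's inequality \cite{fiedler} states that $\det(P + Q) \geq \prod_i (\lambda_i(P) + \lambda_i(Q))$
for $P, Q \in M_n^+(\RR)$. Taking $P = (1-\alpha) A$ and $Q = \alpha B$, we get $\Delta_\alpha(A,B) \geq \sum_i \varphi_\alpha(t_i)$
with $t_i = \log(\lambda_i(B) / \lambda_i(A))$. Now use $s_i t_i \leq \varphi_\alpha(t_i) + \kl(\alpha + s_i, \alpha)$.
\end{proof}

We say that $F: M_n^+(\RR) \rightarrow \RR$ is \emph{admissible} if
$$ F(B) \leq F(A) + \log t \qquad \text{whenever } t \geq 1 \text{ and } B \leq t A. $$
The functions $\log \Tr A$ and $\log (A v \cdot v)$ are admissible, and so is $\log \lambda_i(A)$, by the min-max principle.
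An admissible function is locally Lipschitz, and its truncations $\max \{ -M, \min \{ F, M \} \}$ are admissible.
Denote
$$ \eta(g) = (1 + g) \log(1 + g) - g \qquad \qquad (g \geq 0). $$

\begin{lemma} If $F$ is admissible, then for any $A, B \in M_n^+(\RR)$ and $g \geq 0$,
$$ g \, \left( F(B) - F(A) \right) \leq \cD(B | A) + \eta(g). $$
\label{lem_young}
\end{lemma}

\begin{proof} Let $t = \max \{1, \sigma_1,\ldots,\sigma_n \}$. Then $B \leq t A$ and $\psi(t) \leq \cD(B|A)$.
The function $g \log t - \psi(t)$ is maximal at $t = 1 + g$, where it equals $\eta(g)$.
\end{proof}

\section{An auxiliary Brenier map}
\label{sec_aux}

In this section and the next, the pair $(\mu, \nu)$ is \emph{regular}, meaning that both densities are positive and $C^\infty$-smooth
on all of $\RR^n$. We use the following form of Caffarelli's regularity theory, from Cordero-Erausquin and Figalli
\cite[Theorem 1]{CF} (it is elementary for $n=1$). If two probability densities on $\RR^n$ are everywhere positive and locally of class $C^{k,\gamma}$, with
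$k \geq 0$ and $0 < \gamma < 1$, then the Brenier map between them is a $C^{k+1}$-diffeomorphism of $\RR^n$.
In particular, $T = \nabla \Phi$ is a smooth diffeomorphism. We write $H = D^2 \Phi$.

\begin{lemma} Let $d \rho = e^{-U} dx$ be a probability measure on $\RR^n$, with $U$ smooth and convex. Let $R$ be a $C^1$-diffeomorphism of $\RR^n$
whose derivative at each point $x$ has positive real eigenvalues $\sigma_1(x),\ldots,\sigma_n(x)$.
Suppose that $R_* \rho = h \rho$, with $h$ continuous and $\log h$ bounded. Then
$$ \int \sum_{j=1}^n \psi(\sigma_j) \, d \rho \leq \int \log h(Rx) \, d \rho(x). $$
\label{lem_ent}
\end{lemma}

\begin{proof} Set $Z(x) = Rx - x$. The change of variables formula and the convexity of $U$ give
$$ \log h(Rx) = U(Rx) - U(x) - \log \det DR(x) \geq \nabla U(x) \cdot Z(x) - \log \det DR(x). $$
Since $\sum_j \psi(\sigma_j) = \dv Z - \log \det DR$, it follows that
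$$ \sum_{j=1}^n \psi(\sigma_j) \leq \log h \circ R + e^U \dv (e^{-U} Z). $$
Multiply by $\chi(x/r)$, where $0 \leq \chi \leq 1$ is smooth, compactly supported and equal to one near the origin, and integrate with respect to $\rho$.
After integration by parts, the last term contributes at most $r^{-1} \sup |\nabla \chi| \int |Z| d \rho$.
The latter integral is finite, because $h$ is bounded and $\rho$ has a finite first moment.
Let $r \rightarrow \infty$ and apply Fatou's lemma.
\end{proof}

Let $g_0, g_1$ be positive, locally Lipschitz functions on $\RR^n$ with bounded logarithms, such that $\int g_0 d \mu = \int g_1 d \mu$.
Let $\nabla \Psi$ be the Brenier map from $g_0 \mu$ to $T_*(g_1 \mu) = (g_1 \circ T^{-1}) \nu$, the two measures being divided by their common mass.
It is a $C^1$-diffeomorphism. Define
$$ K = D^2 \Psi, \qquad S = T^{-1} \circ \nabla \Psi, $$
so that
\begin{equation}
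S_*(g_0 \mu) = g_1 \mu \qquad \text{and} \qquad DS(x) = H(Sx)^{-1} K(x).
\label{eq_S}
\end{equation}
Finally, set
$$ \cE_0 = \int \log \frac{g_1(Sx)}{g_0(x)} \, d \mu(x), \qquad \qquad \cE_1 = \int \log \frac{g_0(S^{-1} x)}{g_1(x)} \, d \mu(x). $$

\begin{proposition} With this notation,
\begin{align}
\int \cD \left( K(x) \, | \, H(x) \right) d \mu(x) & \leq \cE_0, \label{eq_a} \\
\int \cD \left( K(x) \, | \, H(Sx) \right) d \mu(x) & \leq \cE_0, \label{eq_b} \\
\int \cD \left( H(x) \, | \, K(S^{-1} x) \right) d \mu(x) & \leq \cE_1. \label{eq_c}
\end{align}
\label{prop_three}
\end{proposition}

\begin{proof} By (\ref{eq_S}) we have $S_* \mu = h \mu$ with $h = g_1 / (g_0 \circ S^{-1})$.
Lemma \ref{lem_ent} with $\rho = \mu$ and $R = S$ gives (\ref{eq_b}). Similarly, $S^{-1}$ pushes $\mu$ forward to the measure with
$\mu$-density $g_0 / (g_1 \circ S)$, and its derivative at $x$ is $K(S^{-1} x)^{-1} H(x)$. This gives (\ref{eq_c}).
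For (\ref{eq_a}), take $\rho = \nu$ and $R = T \circ S \circ T^{-1} = \nabla \Psi \circ T^{-1}$.
Then $R_* \nu = (h \circ T^{-1}) \nu$ and $DR(Tx) = K(x) H(x)^{-1}$, and we substitute $y = Tx$ in the resulting integrals.
\end{proof}

\section{Estimates for regular pairs}
\label{sec_smooth}

Inequalities (\ref{eq_a}) and (\ref{eq_b}) lead to the dual form of Theorem \ref{thm4}.

\begin{proposition} Let $G_0, G_1$ be bounded, continuous functions on $M_n^+(\RR)$ such that $G_1(B) - G_0(A) \leq \Delta_\alpha(A,B)$ for all $A, B$. Then
$$ \log \int e^{G_1(H)} d \mu \leq \int G_0(H) d \mu. $$
\label{prop_dual}
\end{proposition}

\begin{proof} Take $g_0 = 1$ and $g_1 = g$, where $g$ is smooth, $\log g$ is bounded and $\int g d \mu = 1$. Then $\cE_0 = \int g \log g \, d \mu$.
By Lemma \ref{lem_mid}, (\ref{eq_a}) and (\ref{eq_b}),
$$ \int G_1(H) g \, d \mu - \int G_0(H) d \mu \leq \int \Delta_\alpha \left( H(x), H(Sx) \right) d \mu(x) \leq \int g \log g \, d \mu. $$
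By mollification we may let $\log g$ converge, pointwise and boundedly, to $G_1(H) - \log \int e^{G_1(H)} d \mu$. The claim follows.
\end{proof}

The variance bound uses (\ref{eq_a}) and (\ref{eq_c}) instead, together with a calculus lemma. Set $\beta = 1.18$ and
\begin{equation}
\Theta(g) = \eta(g) + \left( 1 + \frac{g}{10} \right) \left( \log \frac{\beta (1 + g/10)}{g^2} - 1 \right) + \frac{g^2}{\beta} \qquad \qquad (g > 0).
\label{eq_Theta}
\end{equation}

\begin{lemma} For positive numbers $g_0, g_1$ with $g_0 g_1 = 9/10$, the sum $\Theta(g_0) + \Theta(g_1)$ is a concave function of $y = (g_1 - g_0)^2 \in [0, \infty)$.
\label{lem_concave}
\end{lemma}

\begin{proof} Write $p = 9/10$ and $w = g_0 + g_1 = \sqrt{y + 4p}$, and assume that $g_1 > g_0$. For a function $h$ denote
$$ [h] = \frac{g_1 h(g_1) - g_0 h(g_0)}{g_1^2 - g_0^2}. $$
Since $d g_1 / g_1 = -d g_0 / g_0$, the derivative of $\Theta(g_0) + \Theta(g_1)$ with respect to $y$ is $[\Theta'] / 2$.
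We must show that $[\Theta']$ is non-increasing in $w$. We have
$$ \Theta'(g) = \frac{4}{5} \log(1 + g) - \frac{1}{5} + \frac{1}{5} \log \left( 1 + \frac{1}{g} \right) + \frac{1}{10} \log \left( 1 + \frac{g}{10} \right)
+ \frac{\log \beta}{10} - \frac{2}{g} + \frac{2g}{\beta}. $$
Clearly $[1] = 1/w$, $[1/g] = 0$ and $[g] = 1$. The formulas $\log(1 + \eps g) = \int_0^\eps \frac{g \, ds}{1 + sg}$ and
$\log(1 + 1/g) = \int_0^1 \frac{ds}{s + g}$ give
$$ [\log(1 + \eps g)] = \int_0^\eps \frac{1 + s p / w}{1 + s w + s^2 p} \, ds, \qquad
[\log(1 + 1/g)] = \int_0^1 \frac{s \, ds}{w (s^2 + s w + p)}. $$
Both expressions decrease in $w$. Hence it suffices to prove that $4 [\log(1+g)] - 1/w$ is non-increasing.
Since $p \leq w^2/4$ and $w/2 \geq \sqrt{p} > 0.9$,
$$ -\frac{d}{dw} [\log(1+g)] \geq \int_0^1 \frac{s \, ds}{(1 + sw + s^2 p)^2} \geq \int_0^1 \frac{s \, ds}{(1 + s w/2)^4}
\geq \frac{4}{w^2} \int_0^{0.9} \frac{t \, dt}{(1+t)^4}. $$
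The last integral equals $0.9^2 \cdot 3.9 / (6 \cdot 1.9^3)$, which exceeds $1/16$. This completes the proof.
\end{proof}

\begin{proposition} If $F$ is bounded and admissible, then $\Var[F(H(X))] \leq 7/2$.
\label{prop_var}
\end{proposition}

\begin{proof} Let $f = F(H) - \int F(H) d \mu$ and $v = \int f^2 d \mu$. We may assume that $v > 0$. Define positive functions $g_0, g_1$ by
$$ g_1 - g_0 = \frac{9}{10} \cdot \frac{f}{\sqrt{v}}, \qquad \qquad g_0 g_1 = \frac{9}{10}. $$
They are locally Lipschitz, their logarithms are bounded, and their $\mu$-integrals agree. So Section \ref{sec_aux} applies. By (\ref{eq_S}),
\begin{align*}
\frac{9}{10} \sqrt{v} & = \int F(H) (g_1 - g_0) \, d \mu \\
& = \int g_0 \left( F(K) - F(H) \right) d \mu + \int g_1 \left( F(H) - F(K \circ S^{-1}) \right) d \mu.
\end{align*}
Lemma \ref{lem_young}, (\ref{eq_a}) and (\ref{eq_c}) now yield
\begin{equation}
\frac{9}{10} \sqrt{v} \leq \int \left( \eta(g_0) + \eta(g_1) \right) d \mu + \cE_0 + \cE_1.
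\label{eq_master}
\end{equation}

To bound $\cE_0$, put $u_j = 1 + g_j / 10$. Apply $\log z \leq z - 1$ to $z = g_0 \cdot (g_1 \circ S) / (\beta u_0)$ and multiply by $u_0$:
$$ u_0 \log (g_1 \circ S) \leq u_0 \left( \log \frac{\beta u_0}{g_0} - 1 \right) + \frac{g_0 \cdot (g_1 \circ S)}{\beta}. $$
By (\ref{eq_S}) we have $\int g_0 \log (g_1 \circ S) d \mu = \int g_1 \log g_1 \, d \mu$ and $\int g_0 \cdot (g_1 \circ S) d \mu = \int g_1^2 d \mu$. Therefore
$$ \cE_0 \leq \int \left[ u_0 \left( \log \frac{\beta u_0}{g_0} - 1 \right) - \log g_0 - \frac{g_1 \log g_1}{10} + \frac{g_1^2}{\beta} \right] d \mu. $$
The same argument with $S^{-1}$ in place of $S$ gives this inequality with the indices $0$ and $1$ interchanged. Insert both in (\ref{eq_master})
and recall (\ref{eq_Theta}). We obtain
$$ \frac{9}{10} \sqrt{v} \leq \int \left( \Theta(g_0) + \Theta(g_1) \right) d \mu \leq \Theta \left( \frac{3}{5} \right) + \Theta \left( \frac{3}{2} \right). $$
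The second inequality follows from Lemma \ref{lem_concave} and Jensen's inequality, since $\int (g_1 - g_0)^2 d \mu = (9/10)^2$, and since the numbers $3/2$ and $3/5$
have both difference and product equal to $9/10$. Finally,
\begin{align*}
\Theta(3/5) & = 1.6 \log 1.6 - 0.6 + 1.06 \left( \log \frac{1.2508}{0.36} - 1 \right) + \frac{0.36}{1.18} = 0.71725\ldots, \\
\Theta(3/2) & = 2.5 \log 2.5 - 1.5 + 1.15 \left( \log \frac{1.357}{2.25} - 1 \right) + \frac{2.25}{1.18} = 0.96600\ldots
\end{align*}
Thus $0.81 \, v < 1.6834^2 < 2.835 = 0.81 \cdot 7/2$.
\end{proof}

\section{Regularity issues}
\label{sec_reg}

Now let $(\mu, \nu)$ be an arbitrary log-concave pair. Let $\mu_N$ and $\nu_N$ be the convolutions of $\mu$ and $\nu$ with the centered Gaussian measure of covariance $N^{-1} {\rm Id}$.
They form a regular log-concave pair, whose Brenier map we denote by $\nabla \Phi_N$. Write $H_N = D^2 \Phi_N$ and $H = D^2 \Phi$.
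De Philippis and Figalli \cite{DF} proved strong convergence of Hessians for densities bounded away from zero and infinity.
We only need convergence in measure, for which the strict concavity of $\log \det$ suffices.

\begin{lemma} Along a subsequence, $H_N \rightarrow H$ in $\mu$-measure, and $(H_N)_* \mu_N \rightarrow H_* \mu$ weakly on $M_n^+(\RR)$.
\label{lem_approx}
\end{lemma}

\begin{proof} Let $\Omega$ and $\Omega'$ be the interiors of the supports of $\mu$ and $\nu$. The densities of $\mu_N$ converge to $\rho_\mu$ in $L^1(\RR^n)$
and locally uniformly in $\Omega$, and likewise for $\nu_N$ in $\Omega'$. The integrals $\int |\nabla \Phi_N| d \mu_N = \int |y| d \nu_N$ are bounded, so
$\nabla \Phi_N$ is bounded in $L^1_{loc}(\Omega)$. By convexity, after adding constants and passing to a subsequence, $\Phi_N$ converges locally uniformly in $\Omega$ to a convex function,
and the gradients converge almost everywhere. The limiting gradient pushes $\mu$ forward to $\nu$, so by uniqueness it is $\nabla \Phi$.

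\medskip This has two consequences. First, the positive matrix-valued measures $H_N dx$ converge vaguely in $\Omega$ to the distributional Hessian of $\Phi$, whose absolutely continuous part is $H dx$.
Second, since $\nabla \Phi \in \Omega'$ almost everywhere in $\Omega$, equation (\ref{eq_MA}) shows that $\det H_N \rightarrow \det H$ almost everywhere in $\Omega$.

\medskip By the theorems of Lusin and Egorov, there are compact sets $E \subset \Omega$, with $\mu(E)$ arbitrarily close to one, such that on $E$ the matrix $H$ is continuous
and positive-definite, $\log \det H_N \rightarrow \log \det H$ uniformly, and the singular part of the distributional Hessian has no mass.
Extend $H^{-1}|_E$ to a continuous, positive semi-definite matrix field $M$ on $\Omega$. The positive measures $\Tr(M H_N) dx$ converge vaguely and $E$ is compact, hence
$$ \limsup_{N \rightarrow \infty} \int_E \Tr(H^{-1} H_N) \, dx \leq \int_E \Tr(H^{-1} H) \, dx = n |E|. $$
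It follows that $\int_E \cD(H_N | H) dx \rightarrow 0$, so $H_N \rightarrow H$ in measure on $E$. This proves the first assertion.
The second follows because $\mu_N \rightarrow \mu$ in total variation.
\end{proof}

\begin{theorem} For any log-concave pair and any admissible function $F$,
$$ \Var \left[ F(D^2 \Phi(X)) \right] \leq \frac{7}{2}. $$
\label{thm_general}
\end{theorem}

\begin{proof} For bounded $F$ this follows from Proposition \ref{prop_var} and Lemma \ref{lem_approx}. In general, truncate $F$ and apply Fatou's lemma
to the formula $\Var[\xi] = \EE (\xi - \xi')^2 / 2$, where $\xi'$ is an independent copy of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}] By Lemma \ref{lem_approx}, Proposition \ref{prop_dual} holds for every log-concave pair.
For $G_0, G_1$ as in that proposition, the variational formula for the entropy gives
$$ \int G_1 d \theta' \leq \Ent(\theta' | \theta) + \log \int e^{G_1} d \theta \leq \Ent(\theta' | \theta) + \int G_0 d \theta. $$
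The cost $\Delta_\alpha$ is continuous and non-negative. By Kantorovich duality \cite[Theorem 5.10]{villani}, the supremum of $\int G_1 d \theta' - \int G_0 d \theta$ over all such $G_0, G_1$
equals the minimum of $\EE \Delta_\alpha(A,B)$ over all couplings of $\theta$ and $\theta'$.
\end{proof}

\begin{remark} The passage to the limit in the proof of \cite[Theorem 5.1]{KK} uses only the weak convergence of the laws of the Hessians.
Hence Lemma \ref{lem_approx} also removes the $C^2$ hypothesis from the Poincar\'e inequalities of \cite{KK}.
\end{remark}

\section{Corollaries to Theorems \ref{thm_general} and \ref{thm4}}
\label{sec_cor}

\begin{proof}[Proof of Theorem \ref{thm1}] Apply Theorem \ref{thm_general} to the admissible functions $\log \lambda_i(A)$, $\log \Tr A$ and $\log(A v \cdot v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}] The function $G(A) = \sum_i s_i \log \lambda_i(A)$ is $\theta$-integrable by Theorem \ref{thm1}.
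Let $G_M = \min \{ G, M \}$, and let $\theta'$ be the probability measure proportional to $e^{G_M} \theta$. Its density is bounded, so $G$ is also $\theta'$-integrable.
By Theorem \ref{thm4} and Lemma \ref{lem_fiedler},
$$ \int G d \theta' - \int G d \theta - \sum_{i=1}^n \kl(\alpha + s_i, \alpha) \leq \Ent(\theta' | \theta) = \int G_M d \theta' - \log \int e^{G_M} d \theta. $$
Since $G_M \leq G$, we get $\log \int e^{G_M} d \theta \leq \int G d \theta + \sum_i \kl(\alpha + s_i, \alpha)$. Let $M \rightarrow \infty$ and take the infimum over $\alpha$.
\end{proof}

\begin{proof}[Proof of the inequality in Corollary \ref{cor1}] Fix $\alpha$. Apply Theorem \ref{thm2} with $s_i = \varphi_\alpha'(t) > 0$ for $i \in J$, and $s_i = 0$ otherwise.
Markov's inequality and Legendre duality give $\PP(Y \geq t) \leq e^{-k \varphi_\alpha(t)}$. For $\alpha = 1/t - 1/(e^t - 1) \in (0,1)$ we have
$1 - \alpha + \alpha e^t = (e^t - 1)/t$, hence $\varphi_\alpha(t) = c(t)$. The lower tail is handled in the same way, using $\varphi_{1-\alpha}(-t) = \varphi_\alpha(t)$.
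\end{proof}

\section{Examples}
\label{sec_ex}

We first bound the constant in Theorem \ref{thm1} from below.

\begin{proposition} For any $1 \leq i \leq n$, the supremum of $\Var[\Lambda_i]$ over all log-concave pairs in $\RR^n$ is at least $\pi^2/3$. For $n=1$ it equals $\pi^2/3$.
\label{prop_1d}
\end{proposition}

\begin{proof} Let $n=1$, and let $I_\mu(u)$ be the value of $\rho_\mu$ at the $u$-quantile of $\mu$. The function $I_\mu$ is positive and concave on $(0,1)$, see \cite{bobkov}.
Hence $-1/(1-u) \leq (\log I_\mu)' \leq 1/u$ almost everywhere, and the same holds for $I_\nu$. By (\ref{eq_MA}), $\Lambda_1 = \log (I_\mu(u) / I_\nu(u))$ with $u$ uniform in $(0,1)$.
Thus $\Lambda_1$ is a $1$-Lipschitz function of the logistic variable $L = \log (u / (1-u))$, and $\Var[\Lambda_1] \leq \Var[L] = \pi^2/3$.
If $\rho_\mu(x) = e^x$ on $(-\infty, 0)$ and $\rho_\nu(y) = e^{-y}$ on $(0, \infty)$, then $\Lambda_1 = L$.

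\medskip In $\RR^n$, take the product of this example with $n-1$ pairs of Gaussian measures on the line, whose Brenier maps are multiplication by $e^{-M}$ for $i-1$ of them and
by $e^M$ for the rest. Then $\Lambda_i = L$ whenever $|L| \leq M$. Let $M \rightarrow \infty$ and use Fatou's lemma.
\end{proof}

The remaining examples live in $\RR^n$ with $n = km+1$, whose points we write as $(t, z)$ with $z = (z_1,\ldots,z_k)$ and $z_i \in \RR^m$.
Fix non-zero vectors $p, q \in \RR^k$. Let $\mu$ have density proportional to $\exp(-m t \sum_i p_i)$ on the convex set
$$ \Omega = \left \{ (t,z) \, ; \, \| z_i \|_\infty < 1 + p_i t \ \text{ for } i=1,\ldots,k \right \}. $$
The first coordinate is then a random variable $\xi$ with density proportional to $e^{-m U_p}$, where
$$ U_p(t) = \sum_{i=1}^k \psi(1 + p_i t) $$
on the interval where all $1 + p_i t$ are positive. Define $\nu$ in the same way with $q$ in place of $p$. Let $\tau$ be the increasing map between the first marginals of $\mu$ and $\nu$,
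which is a smooth diffeomorphism of intervals, and set
$$ r_i(t) = \frac{1 + q_i \tau(t)}{1 + p_i t}. $$
For any log-concave pair in $\RR^{km+1}$, let $Y_i$ be the average of $\Lambda_j - \EE \Lambda_j$ over the $m$ indices $(i-1) m + 2 \leq j \leq i m + 1$.

\begin{lemma} For fixed $p$, $q$ and $m$, we have $\Var[\log r_i(\xi)] \leq 7/2$, and there is a sequence of log-concave pairs along which $(Y_i)_{i \leq k}$ converges in law to
$(\log r_i(\xi) - \EE \log r_i(\xi))_{i \leq k}$.
\label{lem_knothe}
\end{lemma}

\begin{proof} Let $P_\eps = \diag(1, \eps, \ldots, \eps)$, let $\nabla \Phi_\eps$ be the Brenier map from $\mu$ to $(P_\eps)_* \nu$, and let $T^\eps = P_\eps^{-1} \nabla \Phi_\eps$.
The coupling given by $T^\eps$ maximizes the mean of $t t' + \eps z \cdot z'$ among all couplings of $\mu$ and $\nu$. The map
$$ T^0(t,z) = (\tau(t), r_1(t) z_1, \ldots, r_k(t) z_k) $$
also pushes $\mu$ forward to $\nu$. We claim that $T^\eps \rightarrow T^0$ in $L^2(\mu)$ as $\eps \rightarrow 0$, by the argument of Carlier, Galichon and Santambrogio \cite{CGS}.
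Indeed, $T^0$ maximizes the mean of $t t'$, so the mean of $z \cdot z'$ under $T^\eps$ is at least its mean under $T^0$. Any weak limit of the couplings has the latter property, and
it also maximizes the mean of $t t'$, which forces $t' = \tau(t)$. Given $t$, such a limit couples the uniform measures on two boxes, and their unique optimal coupling is $z_i' = r_i(t) z_i$.
Hence the limit is the coupling given by $T^0$, and $T^\eps \rightarrow T^0$ in measure. All these maps have the same law, so the convergence holds in $L^2(\mu)$.

\medskip Next, set
$$ B_\eps = P_\eps^{-1/2} (D^2 \Phi_\eps) P_\eps^{-1/2}, \qquad B_0 = \diag(\tau', r_1 {\rm Id}_m, \ldots, r_k {\rm Id}_m). $$
The $j$-th diagonal entry of $B_\eps$ is the absolutely continuous part of the positive measure $\partial_j T^\eps_j$, and these measures converge as distributions to the $j$-th diagonal entry of $B_0$.
So for any smooth $\chi \geq 0$ with compact support in $\Omega$,
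$$ \limsup_{\eps \rightarrow 0} \int \chi \Tr(B_0^{-1} B_\eps) \, dx \leq n \int \chi \, dx. $$
By (\ref{eq_MA}), $\log \det (B_0^{-1} B_\eps) = \log \rho_\nu(T^0) - \log \rho_\nu(T^\eps)$. This tends to zero in $L^2(\mu)$, because $\log \rho_\nu$ is affine on the support of $\nu$.
Therefore $\int \chi \cD(B_\eps | B_0) dx \rightarrow 0$, and $B_\eps \rightarrow B_0$ in $\mu$-measure.

\medskip Let $C = \diag(1, M {\rm Id}_m, \ldots, M^k {\rm Id}_m)$. The gradient of $x \mapsto \Phi_\eps(P_\eps^{-1/2} C x)$ is the Brenier map between linear images of $\mu$ and $\nu$,
and its Hessian has the law of $C B_\eps(X) C$. As $M \rightarrow \infty$, the diagonal entries of $C B_0(X) C$ are in non-decreasing order with probability tending to one.
Choosing $\eps = \eps(M)$ small enough, we obtain log-concave pairs for which the averages of $\Lambda_j - 2 i \log M$ over the $i$-th group of indices converge jointly in law to $\log r_i(\xi)$, $i=1,\ldots,k$.
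These averages have variance at most $7/2$ by Theorem \ref{thm1}. Hence their means converge as well, and the variance bound passes to the limit.
\end{proof}

\begin{proposition} Let $a, b \in (0, \infty)^k$ satisfy $\sum_i \psi(a_i) = \sum_i \psi(b_i) = \kappa > 0$, and let $\delta > 0$. For all large $m$ there is a log-concave pair in $\RR^{km+1}$ with
$$ \PP \left( \left| Y_i - \log \frac{b_i}{a_i} \right| < \delta \ \text{ for } i=1,\ldots,k \right) \geq e^{-m(\kappa + \delta)}. $$
\label{prop_ldp}
\end{proposition}

\begin{proof} Take $p_i = a_i - 1$ and $q_i = b_i - 1$, and let $m \rightarrow \infty$. The functions $U_p$ and $U_q$ are finite near $[0,1]$ and strictly convex, they attain their minimal value zero at the origin, and
$U_p(1) = U_q(1) = \kappa$. Thus $\xi$ and $\tau(\xi)$ tend to zero in probability, and so does $\log r_i(\xi)$. The variances being bounded, $\EE \log r_i(\xi) \rightarrow 0$.

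\medskip By Laplace's method, $\PP(\xi > t) = e^{-m U_p(t) + o(m)}$ and $\PP(\tau(\xi) > t) = e^{-m U_q(t) + o(m)}$ for $t > 0$ in the respective intervals. Hence, for each $t$ near $1$, the number $\tau(t)$ converges to
the positive solution $t'$ of $U_q(t') = U_p(t)$. This solution depends continuously on $t$, and it equals $1$ for $t=1$. As $\tau$ is increasing, there is $\gamma > 0$ such that for all large $m$, the event $\{ 1 < \xi < 1 + \gamma \}$ implies
$$ \left| \log r_i(\xi) - \EE \log r_i(\xi) - \log (b_i / a_i) \right| < \delta \qquad \qquad (i=1,\ldots,k). $$
This event has probability $e^{-m \kappa + o(m)}$. The displayed condition is open, so Lemma \ref{lem_knothe} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}] The identity $\cL(s^{(m)}) = m \cL(s)$ is immediate, and the upper bound is Theorem \ref{thm2}. For the lower bound we may assume that $s \neq 0$. Set
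$$ a_i = 1 - \frac{s_i}{1 - \alpha}, \qquad \qquad b_i = 1 + \frac{s_i}{\alpha}. $$
By the hypothesis on $s$, the numbers $\alpha \in (0,1)$ for which all $a_i$ and $b_i$ are positive form a non-empty open interval. At its left endpoint $\sum_i \psi(b_i)$ tends to infinity while $\sum_i \psi(a_i)$ stays bounded,
and at its right endpoint the opposite occurs. Choose $\alpha$ for which the two sums have a common value $\kappa$, necessarily positive. Then
\begin{align*}
\sum_{i=1}^k s_i \log \frac{b_i}{a_i} - \kappa & = \sum_{i=1}^k \left[ s_i \log \frac{b_i}{a_i} - \alpha \psi(b_i) - (1-\alpha) \psi(a_i) \right] \\
& = \sum_{i=1}^k \kl(\alpha + s_i, \alpha) \geq \cL(s).
\end{align*}
Since $s^{(m)} \cdot (\Lambda - \EE \Lambda) = m \sum_i s_i Y_i$, the pair from Proposition \ref{prop_ldp} satisfies
$$ \frac{1}{m} \log \EE \exp \left( s^{(m)} \cdot (\Lambda - \EE \Lambda) \right) \geq \cL(s) - \delta \Big( 1 + \sum_i |s_i| \Big) $$
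for all large $m$. As $\delta > 0$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of the optimality in Corollary \ref{cor1}] Given $t' > t$, let $a = t' / (e^{t'} - 1)$ and $b = a e^{t'} = a + t'$. Then $\psi(a) = \psi(b) = c(t')$ and $\log(b/a) = t'$.
Apply Proposition \ref{prop_ldp} with one group of indices and $\delta = t' - t$. For large $m$ it gives an average $Y$ over $m$ indices with $\PP(Y \geq t) \geq e^{-m(c(t') + \delta)}$. Let $t'$ tend to $t$.
\end{proof}

\begin{remark} Take $k=1$, $p=1$ and $q=-1$. As $m \rightarrow \infty$, both $\sqrt{m} \, \xi$ and $\sqrt{m} \, \tau(\xi)$ converge in law to the standard Gaussian. They are monotonically coupled, so their difference tends to zero in probability.
Hence $\sqrt{m} \log r_1(\xi)$ converges in law to a Gaussian of variance $4$. By Lemma \ref{lem_knothe} and Fatou's lemma, $\Var[s \cdot \Lambda]$ can be arbitrarily close to $4$ for the unit vector $s = m^{-1/2} (0, 1, \ldots, 1)$, when $m$ is large.
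Thus $4$ is the optimal dimension-free constant for $1$-Lipschitz functions of $\Lambda$, and Theorem \ref{thm1} cannot be obtained by sharpening the constant in the Poincar\'e inequality.
\label{rem_four}
\end{remark}

We close with the question that remains open. Is $\Var[\Lambda_i] \leq \pi^2/3$ for all log-concave pairs, in all dimensions? We know of no example that exceeds the one-dimensional value,
but the argument of Section \ref{sec_smooth} does not reach it.

\begin{thebibliography}{99}

\bibitem{AC} K. Ahn, S. Chewi, {\it Efficient constrained sampling via the mirror-Langevin algorithm.} arXiv:2010.16212.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, {\it Gradient flows in metric spaces and in the space of probability measures.} Second edition, Birkh\"auser, 2008.

\bibitem{bobkov} S. Bobkov, {\it Extremal properties of half-spaces for log-concave distributions.} Ann. Probab. 24 (1996), 35--48.

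\bibitem{brenier} Y. Brenier, {\it Polar factorization and monotone rearrangement of vector-valued functions.} Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{CGS} G. Carlier, A. Galichon, F. Santambrogio, {\it From Knothe's transport to Brenier's map and a continuation method for optimal transport.} SIAM J. Math. Anal. 41 (2010), 2554--2576.

\bibitem{CM} Z. Chebbi, M. Moakher, {\it Means of Hermitian positive-definite matrices based on the log-determinant $\alpha$-divergence function.} Linear Algebra Appl. 436 (2012), 1872--1889.

\bibitem{cordero1} D. Cordero-Erausquin, {\it Some applications of mass transport to Gaussian-type inequalities.} Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem{cordero2} D. Cordero-Erausquin, {\it Transport inequalities for log-concave measures, quantitative forms and applications.} arXiv:1504.06147.

\bibitem{CF} D. Cordero-Erausquin, A. Figalli, {\it Regularity of monotone transport maps between unbounded domains.} arXiv:1902.07621.

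\bibitem{DF} G. De Philippis, A. Figalli, {\it Second order stability for the Monge-Amp\`ere equation and strong Sobolev convergence of optimal transport maps.} arXiv:1202.5561.

\bibitem{fiedler} M. Fiedler, {\it Bounds for the determinant of the sum of Hermitian matrices.} Proc. Amer. Math. Soc. 30 (1971), 27--31.

\bibitem{HZ} B.-X. Han, Z.-N. Zhu, {\it Transport stability and Wasserstein proximal maps: a coupled Bochner approach.} arXiv:2611.40681.

\bibitem{KRW} A. S. Kainth, C. Rankin, T.-K. L. Wong, {\it Bregman-Wasserstein divergence: geometry and applications.} arXiv:2302.05833.

\bibitem{K_moment} B. Klartag, {\it Logarithmically-concave moment measures I.} arXiv:1309.2767.

\bibitem{KK} B. Klartag, A. V. Kolesnikov, {\it Eigenvalue distribution of optimal transportation.} arXiv:1402.2636.

\bibitem{kol_sob} A. V. Kolesnikov, {\it On Sobolev regularity of mass transport and transportation inequalities.} Theory Probab. Appl. 57 (2013), 243--264.

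\bibitem{kol_hess} A. V. Kolesnikov, {\it Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures.} arXiv:1201.2342.

\bibitem{mccann1} R. J. McCann, {\it Existence and uniqueness of monotone measure-preserving maps.} Duke Math. J. 80 (1995), 309--323.

\bibitem{mccann2} R. J. McCann, {\it A convexity principle for interacting gases.} Adv. Math. 128 (1997), 153--179.

\bibitem{villani} C. Villani, {\it Optimal transport. Old and new.} Springer, 2009.

\end{thebibliography}

\end{document}
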